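\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\noindent{\bf \large Two syzygies can alternate forever only at a waist.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent{\bf Abstract.}
We determine, for arbitrary masses, which syzygy sequences are carried by
bounded collision-free zero angular momentum solutions of the three-body
problem with $1/r^2$ potential. The main step is to show that the letters
$i,j$ can alternate forever only if $m_k^2(m_i+m_j)^3<m_i^2m_j^2M$, where
$M$ is the total mass. This settles a question left open by Stavriianov. It
also extends to all masses the part of Montgomery's equal-mass theorem
which says what sequences occur. The proof makes no use of a computer.}

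\vskip .3cm

Three point masses $m_1,m_2,m_3>0$, of total mass $M$, move in the plane
under the force function
$$U=\sum_{i<j} m_im_j/r_{ij}^2 .$$
The moment of inertia $I$ and the energy $E$ satisfy $\ddot I=4E$, so a
motion which stays bounded for all time has $E=0$ and constant $I$. By a
{\it solution} we mean one with zero angular momentum and constant $I$,
whose shape does not tend to a binary collision in either direction of time.

A syzygy is an instant when the bodies lie on a line. We mark it $1$, $2$ or
$3$ according to the body in the middle. The marks, in order, form the
syzygy sequence. A {\it stutter} is a pair of equal consecutive letters. A
bi-infinite sequence has an $ij$ {\it tail} if all of its letters to the
right of some place, or all to the left, belong to $\{i,j\}$. Following
\cite{Stav}, we say that the pair $ij$ has a {\it waist} if
\begin{equation}\label{eqn:waist}
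 m_k^2(m_i+m_j)^3<m_i^2m_j^2M, \qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}

\begin{thm}\label{thm:main}
For any masses, every solution has a bi-infinite syzygy sequence. A
bi-infinite sequence belongs to some solution if and only if it has no
stutter and has no $ij$ tail for a pair $ij$ without a waist.
\end{thm}

At most one pair has a waist, and it consists of the two heaviest bodies
\cite[Prop.~5]{Stav}. So the mass triples fall into just two kinds. For the
first kind the list of sequences is the same as for equal masses. For the
second kind tails of the heavy pair are allowed as well.

Montgomery \cite{pants} showed that the motions with zero angular momentum
and constant $I$ are, modulo symmetries and parametrization, the geodesics
of a complete metric $g$ on the shape sphere minus the three binary
collisions. This surface is a pair of pants. Each end is asymptotic to a
cylinder, whose circumference is called its {\it cuff}. Let $(ij)$ be the
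free homotopy class of a simple loop around the end $r_{ij}=0$.

\begin{cor}\label{cor:loops}
Let $r\ge1$. The class $(ij)^r$ contains a closed geodesic if and only if
$ij$ has a waist. If $ij$ has no waist, every loop in $(ij)^r$ is strictly
longer than $r$ times the cuff.
\end{cor}

For equal masses Theorem \ref{thm:main} is due to Montgomery \cite{pants},
who also proved that the sequence determines the solution. His argument
rests on $g$ having nonpositive curvature, and he showed that this fails for
most unequal masses. For arbitrary masses, the classes other than the
$(ij)^r$ contain closed geodesics by minimization \cite{braids,pants}.

The closest earlier work is that of Stavriianov \cite{Stav}. He found the
condition (\ref{eqn:waist}), proved that a waist produces a closed geodesic
in $(ij)$, and proved that there are no stutters for any masses. He obtained
the converse, no waist implies no closed geodesic in $(12)$, by interval
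arithmetic for the masses $(1,1,m)$ with $m\le3$ and for five individual
mass triples. He left the general converse open
\cite[\S1 and \S6.5]{Stav}, and did not treat non-periodic solutions. What
is new here is the converse for all masses, periodic or not, and the
resulting complete list of sequences.

\medskip
{\bf Motivation.}
Montgomery's problem in the list \cite{ACS} asks which syzygy sequences
occur in the Newtonian problem with zero angular momentum. The $1/r^2$
potential is the model case in which a full answer was known, but only for
equal masses. The condition (\ref{eqn:waist}) is read off from the leading
term of $g$ at a collision. Theorem \ref{thm:main} says that this one local
coefficient decides the global question.

Like Stavriianov we use a maximum principle. The difficulty is the threshold
case, equality in (\ref{eqn:waist}). There the leading term vanishes, the
next one changes sign around the end, and round circles are useless as
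barriers. We get around this by taking as barrier a function of the
{\it tangent line} to the orbit instead of the point. H\"older's inequality
then replaces two of the bodies by a single one, and the required sign
becomes an elementary inequality, uniform in the masses.

\medskip
{\bf Proof.}

{\bf Coordinates.}
Identify the plane with $\mathbb C$ and let $q_1,q_2,q_3$ be the positions.
Set
$$\mu_k=\frac{m_k}{m_1+m_2}\ \ (k=1,2),\qquad
\zeta=q_2-q_1,\qquad \xi=q_3-\mu_1q_1-\mu_2q_2 .$$
Then $I=\nu_1|\zeta|^2+\nu_2|\xi|^2$ with $\nu_1=m_1m_2/(m_1+m_2)$ and
$\nu_2=m_3(m_1+m_2)/M$. Up to a constant factor, the metric of \cite{pants}
is $U|\zeta\,d\xi-\xi\,d\zeta|^2/I$. Define
$$D^2=\frac{m_1m_2}{m_3(m_1+m_2)},\qquad
\beta=\frac{m_1^2m_2^2M}{m_3^2(m_1+m_2)^3},\qquad z=D\,\xi/\zeta .$$
In the $z$ plane, bodies $1$ and $2$ sit at $z_1=-\mu_2D$ and $z_2=\mu_1D$,
and body $3$ is at $z$. Write
$$\rho=|z|,\qquad r_k=|z-z_k|,\qquad V=\mu_1/r_1^2+\mu_2/r_2^2 .$$
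Substitution gives $U=m_1m_2(1+V)/|\zeta|^2$ and
$I=\nu_2|\zeta|^2(\beta+\rho^2)/D^2$. So, up to a constant factor,
\begin{equation}\label{eqn:metric}
 g=\frac{1+V}{\beta+\rho^2}\,|dz|^2 .
\end{equation}
The pair $12$ has a waist exactly when $\beta>1$. Since
$\beta=D^4M/(m_1+m_2)$,
\begin{equation}\label{eqn:nowaist}
 12 \hbox{ has no waist}\quad\Longrightarrow\quad \beta\le1
 \hbox{ and } D<1 .
\end{equation}

The collision $12$ is the point $z=\infty$. The collinear shapes form the
real axis, or {\it equator}, which is cut into three {\it sides}: side $1$
is $z<z_1$, side $3$ is $z_1<z<z_2$, and side $2$ is $z>z_2$. Crossing side
$j$ is a syzygy with letter $j$. Complex conjugation is an isometry, so each
side is a geodesic running from one collision to another. Every other
geodesic meets the equator transversally. Relabelling the bodies gives a
chart of the same form for each of the other two pairs.

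Solutions correspond to the geodesics which do not tend to a collision in
either direction. Such a geodesic returns to a compact set infinitely often
in both directions. Since $U$ is bounded near that set, the solution is
defined for all time.

Let a dot now denote the derivative with respect to Euclidean arclength in
the $z$ plane, and let $\tau=\dot z$. Define real numbers $p_k,h_k,p,h$ by
$$p_k+\sqrt{-1}\,h_k=\overline{(z-z_k)}\,\tau,\qquad
p+\sqrt{-1}\,h=\bar z\,\tau .$$
Thus $h_k$ is the signed distance from body $k$ to the tangent line. We have
$$r_k^2=p_k^2+h_k^2,\qquad \rho^2=p^2+h^2,\qquad
h=\sum\mu_kh_k,\qquad p=\sum\mu_kp_k ,$$
where sums run over $k=1,2$. The differences $\sigma=p_1-p_2$ and
$\delta=h_1-h_2$ satisfy
\begin{equation}\label{eqn:sigmadelta}
 \sigma+\sqrt{-1}\,\delta=D\tau,\qquad \sigma^2+\delta^2=D^2 .
\end{equation}
If $\kappa$ is the signed Euclidean curvature, then
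\begin{equation}\label{eqn:frenet}
 \dot h_k=\kappa p_k,\qquad \dot p_k=1-\kappa h_k ,
\end{equation}
and likewise for $h,p$. A curve is a geodesic of $e^{2\phi}|dz|^2$ when
$\kappa$ equals the derivative of $\phi$ along $\sqrt{-1}\,\tau$. For
(\ref{eqn:metric}) this reads
\begin{equation}\label{eqn:geod}
 \kappa=\frac{h}{\beta+\rho^2}+\frac1{1+V}\sum\frac{\mu_kh_k}{r_k^4}.
\end{equation}
In particular $\kappa=\omega_1h_1+\omega_2h_2$ with $\omega_1,\omega_2>0$.

\medskip
{\bf Arcs between syzygies.}
Part (a) of the next lemma is Theorem B of \cite{Stav}. We reprove it in our
coordinates because the same computation gives part (b).

\begin{lemma}\label{lem:arcs}
{\rm (a)} No geodesic has a stutter.

{\rm (b)} A geodesic arc in the upper half plane which runs from side $2$ to
side $1$ has $h_1,h_2>0$ throughout, endpoints included.
\end{lemma}

{\bf Proof.}
Suppose $h_1=0$ at some point. Then $\tau=p_1(z-z_1)/r_1^2$ and
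$p_1^2=r_1^2$, while $h_2=-D\im\tau$ by (\ref{eqn:sigmadelta}). Insert these
in $\dot h_1=\omega_2h_2p_1$, and argue in the same way when $h_2=0$. The
result is
\begin{equation}\label{eqn:cross}
 h_1=0\ \Rightarrow\ \dot h_1=-\omega_2D\im z,\qquad\quad
 h_2=0\ \Rightarrow\ \dot h_2=\omega_1D\im z .
\end{equation}
In the upper half plane let $\theta_k=\arg(z-z_k)\in(0,\pi)$, so that
$\dot\theta_k=h_k/r_k^2$. By (\ref{eqn:cross}), along an arc there,
$\theta_1$ has at most one critical point, a strict maximum, and $\theta_2$
has at most one, a strict minimum. Both angles equal $0$ on side $2$ and
$\pi$ on side $1$.

An arc from side $2$ back to side $2$ would give $\theta_2$ an interior
maximum. So there is no such arc, and (a) follows by reflection and
relabelling. In (b) both angles go from $0$ to $\pi$. After a maximum
$\theta_1$ could not reach $\pi$, and before a minimum $\theta_2$ could not
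have started from $0$. So both have positive derivative. At the endpoints
$h_k=(z-z_k)\im\tau>0$ by transversality. QED

\medskip
We will take limits several times. Let $\gamma$ be a geodesic ray,
parametrized by $g$-arclength, which does not tend to a collision. There are
$s_n\to\infty$ for which the unit vectors $\gamma'(s_n)$ converge. Call the
complete geodesic $\gamma_\infty$ through the limit vector a {\it limit of}
$\gamma$. By Lemma \ref{lem:ends}(c) of the appendix,
\begin{equation}\label{eqn:limit}
 \gamma_\infty \hbox{ does not lie in the equator.}
\end{equation}

The next lemma is the form taken here by Montgomery's theorem on infinitely
many syzygies \cite{infinitely}.

\begin{lemma}\label{lem:infinite}
A geodesic ray which does not tend to a collision crosses the equator
infinitely often.
\end{lemma}

{\bf Proof.}
Otherwise we may assume that it eventually stays in the upper half plane.
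Then $\theta_1$ is eventually monotone, and so converges. By
(\ref{eqn:limit}) a limit of the ray has an arc in the upper half plane, and
$\theta_1$ is constant on that arc. This contradicts (\ref{eqn:cross}). QED

\medskip
{\bf The barrier.}
Wherever $h_1,h_2>0$, set
\begin{equation}\label{eqn:F}
 G=h_1^{\mu_1}h_2^{\mu_2},\qquad
 F=\log h-\frac1{G^2}-\frac1{4G^4}.
\end{equation}
The function $F$ depends only on the tangent line. It tends to $-\infty$ as
that line approaches one of the two bodies, and it is close to $\log h$ for
distant lines.

\begin{prop}\label{prop:barrier}
Suppose that $12$ has no waist. Along a geodesic arc on which $h_1,h_2>0$,
we have $\ddot F<0$ at every point where $\dot F=0$.
\end{prop}

We first deduce the theorem and the corollary, and then prove the
proposition.

\medskip
{\bf The conditions are necessary.}
By Lemmas \ref{lem:infinite} and \ref{lem:arcs}(a), the sequence of a
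solution is bi-infinite and has no stutter. Suppose that the sequence of a
solution $\gamma$ has a $12$ tail and that $12$ has no waist. Reversing time
if necessary, we may take the tail to be in the future. After a reflection
its upper arcs run from side $2$ to side $1$, and its lower arcs from side
$1$ to side $2$. Reflection combined with time reversal turns a lower arc
into an upper arc and preserves the $h_k$. So Lemma \ref{lem:arcs}(b) gives
$h_1,h_2>0$ along the entire tail.

By Proposition \ref{prop:barrier}, $F$ has at most one critical point on the
tail. It is therefore eventually monotone, with a limit
$F_\infty\in[-\infty,\infty]$. Let $\gamma_\infty$ be a limit of $\gamma$.
Along it $h_1,h_2\ge0$. By (\ref{eqn:limit}) it has an arc off the equator.
On that arc $h_1,h_2>0$, because by (\ref{eqn:cross}) a zero would be a
change of sign. By continuity $F$ is identically $F_\infty$ on this arc,
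which contradicts the proposition.

\medskip
{\bf The conditions are sufficient.}
We use Morse's method of limits of geodesic segments \cite{Morse}. Let
$w=(w_l)_{l\in\mathbb Z}$ satisfy the two conditions. The lifts of the two
open hemispheres tile the universal cover of the pants. The adjacency graph
of the tiles is a tree, with edges labelled $1,2,3$ at each vertex. As $w$
has no stutter, it defines a path of tiles $(T_l)$ without backtracking, in
which $T_{l-1}$ and $T_l$ share a side with label $w_l$.

Fix a base point in each hemisphere, outside the three ends defined in the
appendix. By completeness, a geodesic segment in the cover joins the base
point of $T_{-n}$ to that of $T_n$. Call its projection $\gamma_n$. By Lemma
\ref{lem:arcs}(a) the segment never backtracks in the tree, so the crossings
of $\gamma_n$ are exactly $w_{-n+1},\dots,w_n$. Its $l$th arc is the part
between crossings $l$ and $l+1$.

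{\it For fixed $l$, the $l$th arcs lie in a compact set independent of $n$.}
Suppose that the $l$th arc enters the end $ij$, and consider the whole
excursion of $\gamma_n$ into that end. The depth attains an interior maximum
on it. If $ij$ has a waist, this maximum is less than $L_0$, by Lemma
\ref{lem:ends}(a). If not, Lemma \ref{lem:ends}(b) shows that a maximum of
at least $L(N)$ forces $N$ consecutive letters from $\{i,j\}$, one of which
is $w_l$ or $w_{l+1}$. Since $w$ has no $ij$ tail, such blocks have bounded
length for fixed $l$. This bounds the depth and proves the claim.

Parametrize $\gamma_n$ by $g$-arclength, with crossing $l$ at time $s_n(l)$
and $s_n(0)=0$. Pass to a subsequence along which $\gamma_n'(0)$ converges
and every $s_n(l)$ has a limit $s(l)\in[-\infty,\infty]$. Let $\gamma$ be
the limiting geodesic. Each $\gamma_n$ goes on to reach a base point, so by
Lemma \ref{lem:ends}(c) $\gamma$ does not lie in the equator.

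If $s(l)$ were finite and $s(l+1)$ infinite, then after time $s(l)$ the
geodesic $\gamma$ would remain in a compact part of a closed hemisphere.
Lemma \ref{lem:infinite} forbids this, and the same holds in backward time.
So all the $s(l)$ are finite. The crossings of $\gamma$ are transversal and
the convergence is $C^1$. Hence the $s(l)$ are distinct, they tend to
$\pm\infty$, and they account for all the crossings of $\gamma$. Thus
$\gamma$ has the sequence $w$.

Finally, if $\gamma$ tended to the collision $ij$, then $w$ would have an
$ij$ tail, and so $ij$ would have a waist. But then the depth of $\gamma$ in
that end is at most $L_0$. So $\gamma$ is a solution.

QED (for the theorem).

\medskip
{\bf Proof of the corollary.}
If $ij$ has a waist, then $(ij)$ contains a closed geodesic
\cite[Theorem C]{Stav}, and its iterates lie in the classes $(ij)^r$.
Suppose that $ij$ has no waist. A closed geodesic in $(ij)^r$ has no
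stutter, so its sequence is $\dots ijij\dots$, contrary to Theorem
\ref{thm:main}.

For the last assertion we argue as in \cite[Theorem 7]{Stav}. Let $c$ be the
cuff and $\ell$ the infimum of lengths in $(ij)^r$. Circles far out in the
end show that $\ell\le rc$. Suppose that some loop in the class has length
at most $rc$. If $\ell=rc$, that loop is a minimizer. If $\ell<rc$, the
loops of a minimizing sequence cannot lie entirely far out in the end $ij$,
where lengths are at least $rc-o(1)$. They cannot lie in another end, for
reasons of homotopy. So they meet a fixed compact set, and by completeness
and the Arzel\`a--Ascoli theorem there is again a minimizer. In both cases
we have found a closed geodesic in $(ij)^r$, a contradiction. QED

\medskip
{\bf Proving Proposition \ref{prop:barrier}.}

Throughout, $\beta\le1$ and $D<1$, by (\ref{eqn:nowaist}). Put
$q=\mu_1\mu_2$ and
\begin{equation}\label{eqn:defs}
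\begin{gathered}
 H=\sum\frac{\mu_k}{h_k},\qquad S=\sum\frac{\mu_kr_k^2}{h_k^2},\qquad
 C=\frac{2h^2}{G^2}+\frac{h^2}{G^4},\\
 v=\frac1{hH},\qquad P=\frac S{H^2}=Sv^2h^2 .
\end{gathered}
\end{equation}
Clearly $S\ge1$. The harmonic, geometric and arithmetic means of the $h_k$
are $vh\le G\le h$. Hence $0<v\le1$ and
\begin{equation}\label{eqn:Cbds}
 2+\frac1{h^2}\ \le\ C\ \le\ \frac2{v^2}+\frac1{v^4h^2}.
\end{equation}
We will also use the identity
\begin{equation}\label{eqn:gap}
 \frac1v-1=hH-1=\frac{q\delta^2}{h_1h_2}.
\end{equation}

{\bf Step 1: the second derivative.}
By (\ref{eqn:geod}), $\kappa>0$. So we may use the direction angle of $\tau$
as the parameter, and we denote derivatives with respect to it by primes.
Equations (\ref{eqn:frenet}) become $h_k'=p_k$ and $h_k''=1/\kappa-h_k$.
Therefore
$$(\log h)'=\frac ph,\qquad (\log h)''=\frac1{\kappa h}-\frac{\rho^2}{h^2},$$
$$Z:=(\log G)'=\sum\frac{\mu_kp_k}{h_k},\qquad
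(\log G)''=\frac H\kappa-S .$$
The derivative of $-G^{-2}-\frac14G^{-4}$ with respect to $\log G$ is
$C/h^2=2G^{-2}+G^{-4}$, which is a decreasing function of $G$. It follows
that
$$h^2F'=hp+CZ,\qquad h^2F''\le\frac{h+CH}\kappa-(\rho^2+CS).$$
At a critical point $\ddot F=\kappa^2F''$. So it is enough to prove that
\begin{equation}\label{eqn:goal}
 \kappa\,(\rho^2+CS)>h+CH\qquad\hbox{whenever } hp+CZ=0 .
\end{equation}

{\bf Step 2: locating the critical point.}
Since $p_1=p+\mu_2\sigma$ and $p_2=p-\mu_1\sigma$, we have
$Z=pH-q\sigma\delta/(h_1h_2)$. The condition $hp+CZ=0$ then says
$$p\,(h+CH)=\frac{Cq\sigma\delta}{h_1h_2}.$$
Consequently
$$p^2\le\frac{q^2\sigma^2\delta^2}{(h_1h_2H)^2}
=\frac{q\delta^2}{h_1h_2}\cdot\frac{q}{h_1h_2H^2}\cdot\sigma^2 .$$
Now $H^2\ge4q/(h_1h_2)$ and $\sigma^2\le D^2<1$. With (\ref{eqn:gap}) we get
\begin{equation}\label{eqn:pbd}
 vp^2\le\frac{1-v}4 .
\end{equation}

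{\bf Step 3: replacing two bodies by one.}
Let $A=\sum\mu_kh_k/r_k^4$. The Cauchy--Schwarz inequality gives
$V^2\le AH$. H\"older's inequality, applied to
$$\frac1{h_k}=\Big(\frac{h_k}{r_k^4}\Big)^{1/3}
\Big(\frac{r_k^2}{h_k^2}\Big)^{2/3},$$
gives $H^3\le AS^2$. Since $A/(1+\sqrt{AH})$ increases with $A$,
$$\frac A{1+V}\ \ge\ \frac{H^3/S^2}{1+H^2/S}\ =\ \frac{H}{S(1+P)}
\ =\ \frac{vh}{P(1+P)} .$$
The right side is the contribution to (\ref{eqn:geod}) of a single body at
distance $\sqrt P$ from the point and $vh$ from the tangent line. Using
$\beta\le1$ we obtain
$$\kappa\ge\frac h{1+\rho^2}+\frac{vh}{P(1+P)} .$$
Insert this in (\ref{eqn:goal}) and use $HP=Svh$:
\begin{align*}
 \kappa(\rho^2+CS)-h-CH
 &\ge h\left[\frac{CS-1}{1+\rho^2}+\frac{v\rho^2}{P(1+P)}
     -\frac{CSv}{1+P}\right]\\
 &=\frac{h\,\Phi}{(1+\rho^2)(1+P)},
\end{align*}
where
\begin{equation}\label{eqn:Phi}
 \Phi=(CS-1)B+\frac{v(1+\rho^2)}P\,(\rho^2-P)
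\end{equation}
and
\begin{equation}\label{eqn:B}
 B=1+P-v(1+\rho^2)=(P-\rho^2)+(1-v)(1+\rho^2).
\end{equation}
It remains to show that $\Phi>0$. Note that $CS-1>0$.

{\bf Step 4: the sign of $\Phi$.}

{\bf Case 1: $P\ge\rho^2$.}
By (\ref{eqn:B}),
$$\Phi=(CS-1)(1-v)(1+\rho^2)
+(P-\rho^2)\left[CS-1-\frac{v(1+\rho^2)}P\right].$$
Since $P\ge\rho^2\ge h^2$, the lower bound in (\ref{eqn:Cbds}) gives
$$\frac{v(1+\rho^2)}P\le1+\frac1P\le1+\frac1{h^2}\le C-1 .$$
So both terms of $\Phi$ are nonnegative. If $v<1$, the first is positive. If
$v=1$, then $\delta=0$ by (\ref{eqn:gap}) and $p=0$ by (\ref{eqn:pbd}). Then
$p_1=\mu_2\sigma=\pm\mu_2D\ne0$, so $S>1$ and $P=Sh^2>\rho^2$. In this event
the second term is positive.

{\bf Case 2: $P<\rho^2$ and $B\ge0$.}
Here $\Phi>0$ by inspection of (\ref{eqn:Phi}).

{\bf Case 3: $P<\rho^2$ and $B<0$.}
We must show that
\begin{equation}\label{eqn:case3}
 (CS-1)\,\frac{|B|}{\rho^2-P}<\frac{v(1+\rho^2)}P .
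\end{equation}
Put $n=vh^2$ and $y=1/v$. Then $P=Svn\ge vn$, and by (\ref{eqn:pbd})
$$v(1+\rho^2)=v+n+vp^2\le v+n+\frac{1-v}4\le1+n .$$
The middle inequality and $P\ge vn$ give
\begin{equation}\label{eqn:Bbd}
 0<|B|\le(1-v)\big(n-\tfrac34\big).
\end{equation}
In particular $v<1$ and $n>3/4$. Also $B<0$ says
$1+P<v(1+\rho^2)\le1+n$. Hence $P<n$, which means $S<y$, and
\begin{equation}\label{eqn:rhs}
 \frac{v(1+\rho^2)}P>1+\frac1P>1+\frac1n .
\end{equation}

We claim that
\begin{equation}\label{eqn:ny}
 n(y-1)=h^2-n\le\tfrac12 .
\end{equation}
If $h<1$ this follows from $n>3/4$. If $h\ge1$, let $d=|\mu_1-\mu_2|$, so
that $q=(1-d^2)/4$. As $|\delta|<1$,
$$h_1h_2H=\mu_1h_2+\mu_2h_1=h+(\mu_2-\mu_1)\delta\ge h(1-d).$$
By (\ref{eqn:gap}),
$$h^2-n=\frac hH\,(hH-1)=\frac{hq\delta^2}{h_1h_2H}\le\frac{1+d}4
\le\frac12 ,$$
which proves the claim.

Now we bound the two factors on the left of (\ref{eqn:case3}). By
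(\ref{eqn:B}), $\rho^2-P=|B|+(1-v)(1+\rho^2)$. Use (\ref{eqn:Bbd}), then
$\rho^2\ge n$, then (\ref{eqn:ny}):
$$\frac{|B|}{\rho^2-P}\le\frac{n-\frac34}{n-\frac34+1+\rho^2}
\le\frac12\Big(1-\frac3{4n}\Big)\le\frac{5-3y}4 .$$
From $S<y$ and the upper bound in (\ref{eqn:Cbds}),
$$CS-1\le2y^3-1+\frac{y^4}n\le y^4\Big(\frac54+\frac1n\Big).$$
Here we used that $(2y^3-1)/y^4$ has maximum value $3\cdot2^{-4/3}<5/4$. The
maximum of $y^4(5-3y)/4$ is $64/81$, taken at $y=4/3$. So the left side of
(\ref{eqn:case3}) is at most
$$\frac{64}{81}\Big(\frac54+\frac1n\Big)<1+\frac1n .$$
Together with (\ref{eqn:rhs}) this proves (\ref{eqn:case3}).

QED (for the proposition).

\medskip
{\bf Remark.}
The term $-G^{-2}$ in $F$ is dictated by the threshold case. When $\beta=1$,
the logarithm of the conformal factor in the cylindrical coordinates of the
appendix is
$$\psi=\tfrac12qD^2(1+2\cos2\theta)\rho^{-4}+O(\rho^{-5}).$$
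Its radial derivative changes sign as $\theta$ goes around. The envelope of
a distant level set of $F$ differs from a circle by a relative amount of
order $\rho^{-4}$, and this deformation makes up for the change of sign.

\medskip
{\bf Discussion. Open questions.}
We have not proved that a sequence determines its solution when the masses
are unequal. That half of the theorem of \cite{pants} is not touched by our
argument. It would be natural to begin with the simplest case: is the closed
geodesic at a waist unique? For $\beta>1$ the sign of $\ddot F$ at critical
points is reversed far out in the end, and one would like it to change only
once.

Solutions which tend to a binary collision were excluded by definition.
Their sequences are finite on that side, or else have a two-letter tail, and
we have not classified them for unequal masses.

The proof uses the exponent $2$ in an essential way. For the Newtonian
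potential the curvature of the shape curve depends on its speed, so there is
no closed equation like (\ref{eqn:geod}). Is there nevertheless a mass
threshold for Newtonian periodic solutions with zero angular momentum and
sequence exactly $\dots1212\dots$?

\section*{Appendix: Geodesics near a binary collision.}

The description of the ends as asymptotic cylinders is in \cite{pants}, and
the sign of the first correction is in \cite{Stav}. We derive the
consequences used above. By relabelling it suffices to treat the collision
$12$.

Write $z=e^{u+\sqrt{-1}\,\theta}$ and call $u$ the {\it depth}. Fix $u_0$ so
large that the three regions $\{u\ge u_0\}$, one in each chart, are disjoint
punctured discs. These are the {\it ends}. The end $12$ meets only sides $1$
and $2$, along the lines $\theta=\pi$ and $\theta=0$. By (\ref{eqn:metric}),
$$g=e^{2\psi}(du^2+d\theta^2),\qquad
2\psi=\log(1+V)-\log(1+\beta\rho^{-2}).$$
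The function $\psi$ is smooth in $1/z$ near $0$, and
$2\psi=(1-\beta)\rho^{-2}+O(\rho^{-3})$. So there is a constant $K$ such
that, in the end,
\begin{equation}\label{eqn:psi}
 |\nabla\psi|\le Ke^{-2u},\qquad
 \psi_u=(\beta-1)e^{-2u}+O(e^{-3u}),
\end{equation}
where the gradient is that of the flat metric $du^2+d\theta^2$. Parametrize
a geodesic by flat arclength $s$, and put $du/ds=\sin\varphi$,
$d\theta/ds=\cos\varphi$. The geodesic equation is
\begin{equation}\label{eqn:phi}
 d\varphi/ds=\psi_u\cos\varphi-\psi_\theta\sin\varphi .
\end{equation}

\begin{lemma}\label{lem:ends}
{\rm (a)} If the pair has a waist, there is an $L_0$ such that along no
geodesic does the depth have a local maximum of value $L_0$ or more.

{\rm (b)} For each $N$ there is an $L(N)$ with the following property. A
geodesic along which the depth has a local maximum of value at least $L(N)$
crosses the equator at least $N$ times after that point before it leaves the
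end.

{\rm (c)} Let $Q$ be a compact set disjoint from the equator, and suppose
that unit vectors $e_n$ converge to a vector tangent to a side. For large
$n$, the geodesic ray with initial vector $e_n$ misses $Q$ and tends to a
collision.
\end{lemma}

{\bf Proof.}
(a) At a critical point of $u$, (\ref{eqn:phi}) gives $d^2u/ds^2=\psi_u$. By
(\ref{eqn:psi}) this is positive at large depth when $\beta>1$.

(b) Let $\ell=2\pi(N+1)$. Over flat length $\ell$ from a maximum of value at
least $L$ we have $u\ge L-\ell$, and $\varphi$ changes by at most
$K\ell e^{-2(L-\ell)}$. For $L$ large the geodesic therefore stays in the
end, with $|d\theta/ds|\ge1/2$. So $\theta$ changes by at least $\pi(N+1)$.

(c) Choose $L_1\ge u_0$ with $2Ke^{-2L_1}<1/4$ and with $Q$ disjoint from
$\{u\ge L_1\}$. Suppose that at some instant a geodesic has $u\ge L_1$ and
$du/ds\ge1/2$. For as long as $du/ds\ge1/4$, the total change of $\varphi$
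is at most
$$\int Ke^{-2u}\,ds\le4K\int_{L_1}^\infty e^{-2u}\,du<\tfrac14 .$$
Hence $du/ds>1/4$ forever, and the geodesic tends to the collision. Now a
side runs into an end with $du/ds=1$, and it reaches depth $L_1+1$ after a
finite length. For large $n$ the ray of $e_n$ follows it closely up to that
point, missing $Q$, and arrives with $u\ge L_1$ and $du/ds\ge1/2$. QED

\begin{thebibliography}{9}

\bibitem{ACS} A. Albouy, H. E. Cabral and A. A. Santos,
{\it Some problems on the classical $n$-body problem},
Celestial Mech. Dynam. Astronom. {\bf 113} (2012), 369--375.

\bibitem{braids} R. Montgomery,
{\it The $N$-body problem, the braid group, and action-minimizing periodic
solutions}, Nonlinearity {\bf 11} (1998), 363--376.

\bibitem{infinitely} R. Montgomery,
{\it Infinitely many syzygies},
Arch. Ration. Mech. Anal. {\bf 164} (2002), 311--340.

\bibitem{pants} R. Montgomery,
{\it Fitting hyperbolic pants to a three-body problem},
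Ergodic Theory Dynam. Systems {\bf 25} (2005), 921--947.

\bibitem{Morse} H. M. Morse,
{\it A fundamental class of geodesics on any closed surface of genus greater
than one}, Trans. Amer. Math. Soc. {\bf 26} (1924), 25--60.

\bibitem{Stav} O. Stavriianov,
{\it Waists at binary collisions and a mass threshold for two-letter orbits
of the strong-force three-body problem}, arXiv:2612.42198 (2026).

\end{thebibliography}

\end{document}
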